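\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\SS{\mathbb S}
\def\dd{\mathrm d}
\def\i{\mathrm i}
\def\SO{\mathrm{SO}}
\def\T{\mathsf T}
\def\eps{\varepsilon}

\title{A short proof of rotational smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inverting an operator that is elliptic only along a $k$-dimensional subspace of $\R^n$ improves regularity only along that subspace. Caro, Mero\~no and Parissis proved that the gain holds in every direction, with an exact identity, once the subspace is rotated and the dependence on the rotation is measured in a Sobolev space of non-positive order. We give a short proof of their theorem that treats all orders at once. We truncate the singular multiplier in such a way that the truncations are superpositions of dilates of one function with vanishing moments. A single scaling estimate for this function yields both the solution operator and the identity.
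\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the rotational smoothing theorem of Caro, Mero\~no and Parissis \cite{CMP}. A model case is the equation
\[
(Qe_1\cdot\nabla)^2u+\dots+(Qe_k\cdot\nabla)^2u=f\quad\text{in }\R^n,
\]
where $k<n$, $Q\in\SO(n)$ and $e_1,\dots,e_n$ is the standard basis. For a fixed $Q$, solving it gains two derivatives along the span of $Qe_1,\dots,Qe_k$ and none across it, since the symbol vanishes on the orthogonal complement. However, a given frequency lies close to that complement for only a small proportion of the rotations. One may therefore hope to gain two derivatives in all directions by treating $Q$ as a variable and using a weak enough norm in $Q$. The theorem in \cite{CMP} confirms this for a large class of symbols, and our purpose is to prove it in a simpler way.

\subsection{Main result}
Let $\alpha>0$, and let $q_\alpha:\R^k\to\C$ be continuous and such that:
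\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{it:ell} $q_\alpha(\eta)\neq0$ for $\eta\neq0$.
\item\label{it:hom} $q_\alpha(\lambda\eta)=\lambda^\alpha q_\alpha(\eta)$ for $\lambda>0$.
\item\label{it:can} For every $\beta\in\N_0^k$ with $|\beta|=\alpha-k$,
\[
\int_{\SS^{k-1}}\frac{\theta^\beta}{q_\alpha(\theta)}\,\dd S(\theta)=0.
\]
\end{enumerate}
Here $S$ is the surface measure, or the counting measure if $k=1$. The last condition is void unless $\alpha-k\in\N_0$. Write $\xi'=(\xi_1,\dots,\xi_k)$ for $\xi\in\R^n$, and let $P_\alpha(Q)$ be the Fourier multiplier operator with symbol
\[
p_\alpha(\xi,Q)=q_\alpha\big((Q^\T\xi)'\big)=q_\alpha(Qe_1\cdot\xi,\dots,Qe_k\cdot\xi).
\]

Let $\mu$ be the Haar probability measure on $\SO(n)$, and let $\Delta$ be the Laplace--Beltrami operator of the metric $\frac12\operatorname{tr}(X^\T Y)$. The norm of $H^s(\SO(n))$ is $\|(1-\Delta)^{s/2}\Phi\|_{L^2(\mu)}$. For $u=u(x,Q)$, with unitary Fourier transform $\widehat u$ in $x$, the mixed norm of \cite{CMP} is
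\begin{equation}\label{id:norm}
\|u\|_{H^{-\delta}(\SO(n);\dot H^\alpha(\R^n))}^2=\int_{\R^n\setminus\{0\}}|\xi|^{2\alpha}\,\|\widehat u(\xi,\centerdot)\|_{H^{-\delta}(\SO(n))}^2\,\dd\xi .
\end{equation}
This makes sense for any tempered $u$ such that $\widehat u$ is an $H^{-\delta}(\SO(n))$-valued function away from $\xi=0$; see also Remark~\ref{rem:completion}.

\begin{main-theorem}[Caro--Mero\~no--Parissis]\label{th:main}\sl
Let $1\le k<n$ and $\alpha>0$, and let $q_\alpha\in C(\R^k)$ satisfy \eqref{it:ell}, \eqref{it:hom} and \eqref{it:can}. The equations $P_\alpha(Q)u=f$ have a solution operator $S_\alpha$ with the following property. Whenever $\delta\geq0$ and $\delta>\alpha-k/2$, there is a constant $C=C(n,k,q_\alpha,\delta)>0$ such that
\[
\|S_\alpha f\|_{H^{-\delta}(\SO(n);\dot H^\alpha(\R^n))}=C\|f\|_{L^2(\R^n)}\qquad\forall\,f\in\mathcal S(\R^n).
\]
\end{main-theorem}

Let $l$ be the least non-negative integer greater than $\alpha-k$. In \cite[Theorem 1]{CMP} one takes $\delta=l$ if $l>\alpha-k/2$, and any $\delta>\alpha-k/2$ otherwise. Both alternatives are covered above. Moreover, our operator and our constant coincide with those of \cite[Theorems 2.1 and 2.2]{CMP}.

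\subsection{Rotational smoothing and earlier work}
Averaging over directions is a useful tool in inverse problems with rough coefficients, as in the work of Haberman and Tataru \cite{HT}. Haberman \cite{Ha} used averages over the orthogonal group to control the Cauchy transform along planes, which corresponds to $k=2$ and $\alpha=1$. Problems of this kind motivated \cite{CMP}, which contains the only earlier proof of Theorem~\ref{th:main} known to us.

That proof extends $1/q_\alpha$ across the origin by three different formulas, according to the value of $\alpha-k$. It finds the local regularity of the extension in two cases, one of which uses the Sobolev embedding. The extension is then mollified, restricted to $\SS^{n-1}$ through an explicit atlas and the local description of fractional Sobolev spaces, and finally transferred to $\SO(n)$. We replace all of these steps by one choice of cutoff and one scaling estimate. No distribution has to be restricted to the sphere, and there are no cases. From \cite{CMP} we keep the last step, in which invariance and dominated convergence give the identity.

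The ingredients have precedents. The extension of $1/q_\alpha$ is a Hadamard finite part \cite[Section 3.2]{Ho}. Extending a distribution by splitting it into scales is the method of Meyer \cite{Me}, and Dang \cite{Da} uses the continuous splitting that appears below. Cutoffs whose vanishing moments remove power divergences are the enhanced regulators of Padilla and Smith \cite{PS}, who build on Tao's account of smoothed sums. The passage from vanishing moments to negative Sobolev bounds is standard in Littlewood--Paley theory. Our contribution is to combine these ideas, noting that \eqref{it:can} supplies exactly the moments that a radial cutoff cannot remove.

\subsection{Outline}
In Section~\ref{sec:precise} we define the truncations and restate the theorem in terms of them. Section~\ref{sec:finite} contains the scaling estimate. In Section~\ref{sec:proof} we prove the theorem, and then compare the operator and the constant with those of \cite{CMP}. Results of \cite{CMP} are used only in that comparison.

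\section{A more precise statement}\label{sec:precise}
Fix an integer $N>\alpha$. Choose $\chi\in C_c^\infty((0,1/2))$ such that
\begin{equation}\label{id:chi}
\int_0^\infty\chi(\rho)\,\frac{\dd\rho}\rho=1,\qquad\int_0^\infty\rho^{j+k-\alpha}\chi(\rho)\,\frac{\dd\rho}\rho=0
\end{equation}
for all $j\in\{0,\dots,N-1\}$ with $j\neq\alpha-k$. This is possible because distinct powers of $\rho$ define linearly independent functionals on $C_c^\infty((0,1/2))$. The function $\kappa(r)=\int_0^r\chi(\rho)\,\dd\rho/\rho$ vanishes near $0$ and equals $1$ for $r\geq1/2$. Thus, for $\eps>0$,
\[
m_\eps(\eta)=\frac{\kappa(|\eta|/\eps)}{q_\alpha(\eta)},\qquad m_\eps(0)=0,
\]
is continuous on $\R^k$ and tends to zero at infinity. For $f\in\mathcal S(\R^n)$ we set
\begin{equation}\label{id:Seps}
S_{\alpha,\eps}f(x,Q)=\frac1{(2\pi)^{n/2}}\int_{\R^n}e^{\i x\cdot\xi}\,m_\eps\big((Q^\T\xi)'\big)\,\widehat f(\xi)\,\dd\xi .
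\end{equation}
We also need the multiplier at the frequency $e_n$, as a function on $\SO(n)$:
\[
F_\eps=m_\eps\circ\nu,\qquad\text{where}\quad\nu(Q)=(Q^\T e_n)'.
\]

\begin{theorem}\label{th:precise}\sl
Under the assumptions of Theorem~\ref{th:main}, the following statements hold as $\eps\to0$, for every $f\in\mathcal S(\R^n)$.
\begin{enumerate}[label={\rm(\roman*)},ref=\roman*]
\item\label{it:sol} There is a continuous function $S_\alpha f$ such that $(1+|x|)^{-N}(S_{\alpha,\eps}f-S_\alpha f)\to0$ uniformly on $\R^n\times\SO(n)$. Moreover, $P_\alpha(Q)S_{\alpha,\eps}f(\centerdot,Q)\to f$ in $L^2(\R^n)$ for every $Q$.
\item\label{it:F} $F_\eps$ converges in $H^{-\delta}(\SO(n))$ to some $F\neq0$.
\item\label{it:id} $S_{\alpha,\eps}f\to S_\alpha f$ in the norm \eqref{id:norm}, and
\[
\|S_\alpha f\|_{H^{-\delta}(\SO(n);\dot H^\alpha(\R^n))}=\|F\|_{H^{-\delta}(\SO(n))}\|f\|_{L^2(\R^n)}.
\]
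\end{enumerate}
\end{theorem}

A symbol that is merely continuous does not act on every tempered distribution, and \eqref{it:sol} gives the sense in which $u=S_\alpha f(\centerdot,Q)$ solves $P_\alpha(Q)u=f$. In particular, if $P_\alpha(Q)^t$ has symbol $p_\alpha(-\xi,Q)$, passing to the limit gives
\[
\int_{\R^n}u\,P_\alpha(Q)^tg\,\dd x=\int_{\R^n}fg\,\dd x
\]
for all $g\in L^2(\R^n)$ with $P_\alpha(Q)^tg\in\mathcal S(\R^n)$. For a differential operator, this yields the usual equation in $\mathcal S'(\R^n)$. Theorem~\ref{th:main} thus follows from Theorem~\ref{th:precise}.

\begin{remark}\label{rem:completion}
In \cite{CMP} the mixed space is the completion, under \eqref{id:norm}, of the smooth functions that decay rapidly in $x$ together with all their derivatives. A distribution is regarded as an element of it if it is the distributional limit of a Cauchy sequence of such functions. Theorem~\ref{th:precise} provides such a sequence for $S_\alpha f$. Indeed, replace $m_\eps$ in \eqref{id:Seps} by a function in $C_c^\infty(\R^k)$ at uniform distance at most $\eps$ from it. This changes $S_{\alpha,\eps}f$ by $O(\eps)$ uniformly and, since $\delta\geq0$, also in the norm \eqref{id:norm}.
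\end{remark}

\section{The finite part of \texorpdfstring{$1/q_\alpha$}{1/q}}\label{sec:finite}
Consider the continuous function $a(\eta)=\chi(|\eta|)/q_\alpha(\eta)$, which is supported in $\{0<|\eta|<1/2\}$, and its dilates $a_t(\eta)=a(\eta/t)$. By \eqref{it:hom} we have $t^{-\alpha}a_t(\eta)=\chi(|\eta|/t)/q_\alpha(\eta)$. The substitution $\rho=|\eta|/t$ then gives
\begin{equation}\label{id:layers}
m_\eps=\int_\eps^\infty t^{-\alpha}a_t\,\frac{\dd t}t .
\end{equation}
From now on, $\lesssim$ denotes an inequality up to a constant that may depend on $n,k,q_\alpha,\delta,N,\chi$, and on $f$ where it appears.

\begin{lemma}\label{lem:scale}\sl
For $s\in\{0,N\}$, $t>0$ and $\phi\in\mathcal S(\R^k)$,
\[
\Big|\int_{\R^k}a_t\,\phi\,\dd\eta\Big|\lesssim t^{s+k/2}\|\phi\|_{H^s(\R^k)}.
\]
\end{lemma}

\begin{proof}
For $|\beta|<N$, polar coordinates give
\[
\int_{\R^k}\eta^\beta a(\eta)\,\dd\eta=\int_0^\infty\rho^{|\beta|+k-\alpha}\chi(\rho)\,\frac{\dd\rho}\rho\ \int_{\SS^{k-1}}\frac{\theta^\beta}{q_\alpha(\theta)}\,\dd S(\theta).
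\]
If $|\beta|\neq\alpha-k$ the first factor vanishes by \eqref{id:chi}, and otherwise the second vanishes by \eqref{it:can}. Hence $|\widehat a(y)|\lesssim|y|^N$. Since also $\widehat a\in L^2$, we have $|y|^{-s}\widehat a\in L^2$. By Parseval's identity and the Cauchy--Schwarz inequality, the quantity to be estimated is at most
\[
\big\||y|^{-s}\,t^k\widehat a(ty)\big\|_{L^2}\big\||y|^s\widehat\phi\big\|_{L^2}=t^{s+k/2}\big\||y|^{-s}\widehat a\big\|_{L^2}\big\||y|^s\widehat\phi\big\|_{L^2}.\qedhere
\]
\end{proof}

As $N>\alpha$, formula \eqref{id:layers} and the lemma imply that
\begin{equation}\label{in:cauchy}
\Big|\int_{\R^k}(m_{\eps'}-m_\eps)\,\phi\,\dd\eta\Big|\lesssim\eps^{N+k/2-\alpha}\|\phi\|_{H^N(\R^k)},\qquad0<\eps'<\eps .
\end{equation}
In particular, $m_\eps$ converges in $\mathcal S'(\R^k)$ as $\eps\to0$, with no divergent terms to subtract.

\section{Rotational smoothing for every order}\label{sec:proof}

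\subsection{Preliminaries on \texorpdfstring{$\SO(n)$}{SO(n)}}\label{sec:prelim}
The left-invariant vector fields $X_{ij}$ generated by $e_ie_j^\T-e_je_i^\T$, $i<j$, form an orthonormal frame. The metric is bi-invariant, so $\Delta=\sum X_{ij}^2$ and $\Delta$ commutes with left and right translations. In particular, left translations are isometries of every $H^s(\SO(n))$. Also, the $X_{ij}$ are skew-adjoint and commute with $\Delta$, whence
\[
\|\Phi\|_{H^{s+1}}^2=\|\Phi\|_{H^s}^2+\sum_{i<j}\|X_{ij}\Phi\|_{H^s}^2 .
\]
For $s\in\N_0$, the norm $\|\Phi\|_{H^s}$ therefore controls the $L^2$ norms of all derivatives of $\Phi$ of order at most $s$, on any compact subset of a chart. Finally, the eigenfunction expansion shows that $H^{-s}$ is dual to $H^s$ and, with H\"older's inequality, that
\begin{equation}\label{in:holder}
\|\Phi\|_{H^{-\delta}}\le\|\Phi\|_{L^2}^{1-\delta/N}\|\Phi\|_{H^{-N}}^{\delta/N},\qquad0\le\delta\le N.
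\end{equation}

The proof of the theorem uses the following version of Lemma~\ref{lem:scale} on the group, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:group}\sl
For $0\le\delta\le N$ and $0<t\le1$,
\[
\|a_t\circ\nu\|_{H^{-\delta}(\SO(n))}\lesssim t^{\delta+k/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:precise}}
We begin with \eqref{it:sol}. Putting $\xi=Q(\eta,\zeta)$ in \eqref{id:Seps}, with $(\eta,\zeta)\in\R^k\times\R^{n-k}$, we get $S_{\alpha,\eps}f(x,Q)=\int m_\eps\,\phi_{x,Q}\,\dd\eta$, where
\[
\phi_{x,Q}(\eta)=\frac1{(2\pi)^{n/2}}\int_{\R^{n-k}}e^{\i x\cdot Q(\eta,\zeta)}\widehat f\big(Q(\eta,\zeta)\big)\,\dd\zeta .
\]
Differentiation under the integral gives $\|\phi_{x,Q}\|_{H^N(\R^k)}\lesssim(1+|x|)^N$. By \eqref{in:cauchy}, the bounded continuous functions $(1+|x|)^{-N}S_{\alpha,\eps}f$ converge uniformly. This defines $S_\alpha f$. The Fourier transform of $P_\alpha(Q)S_{\alpha,\eps}f(\centerdot,Q)$ is $\kappa(|(Q^\T\xi)'|/\eps)\widehat f(\xi)$, which tends to $\widehat f$ in $L^2$ by dominated convergence.

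To prove \eqref{it:F} we may assume that $\delta\le N$, because the norms decrease with $\delta$ and $N>\alpha-k/2$. We use Lemma~\ref{lem:group} for $t\le1$ and the bound $\|a_t\circ\nu\|_{H^{-\delta}}\le\|a\|_{L^\infty}$ for $t>1$. Since $\delta>\alpha-k/2$,
\[
\int_0^\infty t^{-\alpha}\|a_t\circ\nu\|_{H^{-\delta}}\,\frac{\dd t}t\lesssim\int_0^1t^{\delta+k/2-\alpha}\,\frac{\dd t}t+\int_1^\infty t^{-\alpha}\,\frac{\dd t}t<\infty .
\]
By \eqref{id:layers}, the family $\{F_\eps:\eps>0\}$ is bounded in $H^{-\delta}(\SO(n))$ and has a limit $F$ as $\eps\to0$. On the non-empty open set $\{\nu\neq0\}$ this limit equals $1/(q_\alpha\circ\nu)$, so $F\neq0$.

It remains to prove \eqref{it:id}. Given $\xi\neq0$, choose $R\in\SO(n)$ with $\xi=|\xi|Re_n$, so that $(Q^\T\xi)'=|\xi|\,\nu(R^\T Q)$. Since
\begin{equation}\label{id:dilation}
m_\eps(\lambda\eta)=\lambda^{-\alpha}m_{\eps/\lambda}(\eta),\qquad\lambda>0,
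\end{equation}
we have
\[
|\xi|^\alpha\,\widehat{S_{\alpha,\eps}f}(\xi,Q)=F_{\eps/|\xi|}(R^\T Q)\,\widehat f(\xi).
\]
Left translation by $R^\T$ is an isometry of $H^{-\delta}(\SO(n))$. Hence, as a function of $Q$, the right-hand side has norm $\lesssim|\widehat f(\xi)|$ uniformly in $\eps$ and $\xi$. It converges to a limit, which we write as $|\xi|^\alpha U(\xi)$, of norm $\|F\|_{H^{-\delta}}|\widehat f(\xi)|$. By dominated convergence,
\[
\widehat{S_{\alpha,\eps}f}\longrightarrow U\quad\text{in }L^2\big(|\xi|^{2\alpha}\dd\xi;H^{-\delta}(\SO(n))\big).
\]
By \eqref{it:sol}, the same family converges to $\widehat{S_\alpha f}$ in the sense of distributions, so $\widehat{S_\alpha f}=U$ away from $\xi=0$. This proves the convergence in \eqref{it:id}, and
\[
\|S_\alpha f\|_{H^{-\delta}(\SO(n);\dot H^\alpha(\R^n))}^2=\int_{\R^n}\|F\|_{H^{-\delta}}^2|\widehat f(\xi)|^2\,\dd\xi=\|F\|_{H^{-\delta}}^2\|f\|_{L^2}^2 .
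\]
The proof is complete, except for Lemma~\ref{lem:group}.\qed

\subsection{Proof of Lemma~\ref{lem:group}}\label{sec:lemma}
By \eqref{in:holder} it suffices to consider $\delta=s\in\{0,N\}$. We integrate along the fibres of $\nu$.

The map $Q\mapsto\theta=Q^\T e_n$ is a submersion onto $\SS^{n-1}$, being the orbit map of a transitive action. If $|\theta'|<1$, then $\theta_l\neq0$ for some $l>k$, and the other $n-1$ coordinates form a chart of the sphere near $\theta$. Thus $\nu$ is a submersion on $\{|\nu|<1\}$. It follows that the compact set $K=\{|\nu|\le1/2\}$ is covered by finitely many charts with coordinates $(\eta,z)$ in which $\nu=\eta$. (There is no $z$ when $n=2$.) Take smooth functions $\psi_i$, compactly supported in these charts, whose sum is $1$ on $K$. Write $\dd\mu=J_i\,\dd\eta\,\dd z$ in the $i$th chart.

Given $\Phi\in C^\infty(\SO(n))$, define $\phi\in C_c^\infty(\R^k)$ by
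\[
\phi(\eta)=\sum_i\int(\psi_iJ_i\Phi)(\eta,z)\,\dd z .
\]
Differentiating under the integral, applying the Cauchy--Schwarz inequality in $z$ and using Section~\ref{sec:prelim}, we obtain $\|\phi\|_{H^s(\R^k)}\lesssim\|\Phi\|_{H^s(\SO(n))}$. For $t\le1$ the function $a_t\circ\nu$ is supported in $K$, so Lemma~\ref{lem:scale} gives
\[
\Big|\int_{\SO(n)}(a_t\circ\nu)\,\Phi\,\dd\mu\Big|=\Big|\int_{\R^k}a_t\,\phi\,\dd\eta\Big|\lesssim t^{s+k/2}\|\Phi\|_{H^s(\SO(n))}.
\]
The lemma follows by duality.\qed

\subsection{The operator and the constant}
Theorem~\ref{th:main} is now proved. We end by checking that the explicit statements in \cite{CMP} are recovered as well. The solution operator there is $\langle q_\alpha^{-1},\phi_{x,Q}\rangle$, where
\begin{equation}\label{id:CMP}
\langle q_\alpha^{-1},\phi\rangle=\int_{\SS^{k-1}}\big\langle\rho_+^{k-\alpha-1},\phi(\rho\theta)\big\rangle\,\frac{\dd S(\theta)}{q_\alpha(\theta)}
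\end{equation}
and $\rho_+^{k-\alpha-1}$ is a one-dimensional finite part. By \cite[Lemmas 3.1 and 3.2]{CMP}, $q_\alpha^{-1}$ extends $1/q_\alpha$ and is homogeneous of degree $-\alpha$. The constant there is $S(\SS^{n-1})^{-1/2}\|r_\alpha\|_{H^{-\delta}(\SS^{n-1})}$. According to \cite[Proposition 4.4]{CMP}, the distribution $r_\alpha$ equals $1/q_\alpha(\theta')$ where $\theta'\neq0$, and equals $q_\alpha^{-1}\otimes\mathbf 1$ in the charts obtained by dropping a coordinate $\theta_l$ with $l>k$.

\begin{proposition}\sl
We have $m_\eps\to q_\alpha^{-1}$ in $\mathcal S'(\R^k)$. Consequently, $S_\alpha$ is the operator of \cite{CMP} and does not depend on $N$ or $\chi$. Moreover,
\[
\|F\|_{H^{-\delta}(\SO(n))}=S(\SS^{n-1})^{-1/2}\|r_\alpha\|_{H^{-\delta}(\SS^{n-1})}.
\]
\end{proposition}

\begin{proof}
The limit $T$ of $m_\eps$ extends $1/q_\alpha$, and it is homogeneous of degree $-\alpha$ by \eqref{id:dilation}. Hence $T-q_\alpha^{-1}=\sum_{|\beta|=\alpha-k}c_\beta\partial^\beta\delta_0$, where $\delta_0$ is the Dirac mass and the sum may be empty. For $|\beta|=\alpha-k$, both $m_\eps$ and \eqref{id:CMP} annihilate $\eta^\beta e^{-|\eta|^2}$, since the integral in \eqref{it:can} factors out in polar coordinates. Thus every $c_\beta$ is zero.

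The map $Q\mapsto\theta=Q^\T e_n$ sends $\mu$ to the normalized surface measure. It sends $X_{ij}$ to $\pm(\theta_i\partial_j-\theta_j\partial_i)$, and the squares of these fields add up to $\Delta_{\SS^{n-1}}$. Composition with this map therefore preserves eigenvalues and multiplies every Sobolev norm by $S(\SS^{n-1})^{-1/2}$, as also shown in \cite[Proposition 4.1]{CMP}. By \eqref{it:F}, the functions $m_\eps(\theta')$ converge in $H^{-\delta}(\SS^{n-1})$, and the limit has norm $S(\SS^{n-1})^{1/2}\|F\|_{H^{-\delta}}$. Since $m_\eps\to q_\alpha^{-1}$, this limit has the local description of $r_\alpha$ recalled above.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CMP}
P.~Caro, C.~J.~Mero\~no and I.~Parissis, \emph{Rotational smoothing}, arXiv:2105.04926 (2021). Statement numbers refer to the arXiv version.

\bibitem{Da}
N.~V.~Dang, \emph{The extension of distributions on manifolds, a microlocal approach}, arXiv:1412.2808 (2014).

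\bibitem{Ha}
B.~Haberman, \emph{Unique determination of a magnetic Schr\"odinger operator with unbounded magnetic potential from boundary data}, arXiv:1512.01580 (2015).

\bibitem{HT}
B.~Haberman and D.~Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. \textbf{162} (2013), 497--516.

\bibitem{Ho}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Me}
Y.~Meyer, \emph{Wavelets, vibrations and scalings}, CRM Monograph Series 9, Amer. Math. Soc., 1998.

\bibitem{PS}
A.~Padilla and R.~G.~C.~Smith, \emph{Smoothed asymptotics: from number theory to QFT}, arXiv:2401.10981 (2024).

\end{thebibliography}

\end{document}
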